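\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\scR}{\mathcal{R}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On the largest number of relations of a numerical monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\scR(e,m)$ be the largest size of a minimal presentation of a numerical monoid with embedding dimension $e+1$ and multiplicity $m$.
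We prove the conjectured formula $\scR(3,m)=\lfloor 2+2\sqrt m\rfloor$, and we show that $\scR(e,m)$ has order $m^{(e-2)/(e-1)}$ for every fixed $e\ge3$.
For all but finitely many pairs $(e,m)$, we characterize by means of Sidon sets when $\scR(e,m)$ equals the Elias--Robbiano--Valla bound.
The largest type has the same order of growth, which proves a conjecture of Moscariello and Sammartano.
\end{abstract}

\maketitle

\section{Introduction}

How fast can the number of relations of a numerical monoid grow with its multiplicity?
Commutative algebra provides an upper bound that holds for all Cohen--Macaulay rings.
This paper describes when monoids reach that bound, and how far below it they stay when the number of generators is fixed.

Let $\G\subseteq\NN$ be a numerical monoid, that is, a submonoid with finite complement.
Denote its minimal generators by $g_0,g_1,\dots,g_e$, with $g_0$ the smallest.
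Then $e+1$ is the embedding dimension of $\G$, and $m=g_0$ is its multiplicity.
We write $\rho(\G)$ for the cardinality of a minimal presentation of $\G$.
For $e\le2$ we have $\rho(\G)\le3$ \cite{Herzog}, while $\rho(\G)$ is unbounded already for $e=3$ \cite{Bresinsky}.
We assume $3\le e<m$ throughout, and study the following problem from \cite{EHOOP,MS}.

\begin{problem}\label{Problem}
Find the maximum $\scR(e,m)$ of $\rho(\G)$ over the numerical monoids with embedding dimension $e+1$ and multiplicity $m$.
\end{problem}

If $n=\binom{n_d}{d}+\dots+\binom{n_j}{j}$ with $n_d>\dots>n_j\ge j\ge1$, set
$n^{\langle d\rangle}=\binom{n_d+1}{d+1}+\dots+\binom{n_j+1}{j+1}$, and set $0^{\langle d\rangle}=0$.
Define $r$ and $s$ by $\binom{e+r-1}{r-1}\le m<\binom{e+r}{r}$ and $s=m-\binom{e+r-1}{r-1}$.
A theorem of Elias, Robbiano and Valla \cite{ERV} gives
\begin{equation}\label{EqC}
\scR(e,m)\le\scC(e,m):=\binom{e+r-1}{r}+s^{\langle r\rangle}-s .
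\end{equation}
Moscariello and Sammartano \cite[Theorem 1.2]{MS} proved that, for $m\gg0$, this is an equality if $m-e$ is fixed and a strict inequality if $e$ is fixed.
Their proof of equality applies when $m-e$ is at most about $\frac12(\log_2m)^2$.
Their proof of strictness applies when $m\ge\binom{e+k}{k}$ with $k=\lceil3+3\sqrt e\rceil$, and it lowers the bound by one.
In \cite[Section 2]{MS2} they ask for all the pairs $(e,m)$ where equality holds.

A set $A\subseteq\ZZ/m\ZZ$ is a \emph{Sidon set} if $|A+A|=\binom{|A|+1}{2}$.
Let $\sigma(m)$ be the largest size of such a set, and define
\[
\nu(m):=\max\big\{|B+B|-|B| \;:\; B=A\cup\{b\},\ A\text{ is a Sidon set of size }\sigma(m),\ b\in\ZZ/m\ZZ\big\}.
\]
Our first result answers their question, up to finitely many pairs.

\begin{thm}\label{ThmEquality}
If $m-e-1\le\nu(m)$, then $\scR(e,m)=\scC(e,m)$.
The converse holds for all pairs $(e,m)$ with $m\le e^2+e$, and for all but finitely many of the other pairs.
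\end{thm}

In particular, the transition takes place when $m$ is linear in $e$.
Equality holds for $e\ge(\frac34+o(1))m$ and fails for $e\le(\frac12-o(1))m$, and the constant $\frac12$ is optimal; see Corollary \ref{CorThreshold}.

For fixed $e$, the bound $\scC(e,m)$ has order $m^{(e-1)/e}$.
Our second result gives the correct exponent.
It holds for all the Betti numbers $\beta_i(\G)$ of the monoid algebra, among which are $\beta_1(\G)=\rho(\G)$ and the type $\beta_e(\G)$.

\begin{thm}\label{ThmGrowth}
Fix $e\ge3$ and $1\le i\le e$.
The maximum of $\beta_i(\G)$ over the numerical monoids with embedding dimension $e+1$ and multiplicity $m$ is $\Theta\big(m^{(e-2)/(e-1)}\big)$ as $m\to\infty$.
In particular, $\scR(e,m)=\Theta\big(m^{(e-2)/(e-1)}\big)$.
\end{thm}

The case $i=e$ implies \cite[Conjecture 5.3]{MS}, as we explain in Section \ref{SecType}.
Our third result solves Problem \ref{Problem} in embedding dimension four.

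\begin{thm}\label{ThmFour}
We have $\scR(3,m)=\lfloor2+2\sqrt m\rfloor$ for all $m\ge4$.
\end{thm}

This formula was conjectured by Elmacioglu, Hilmer, O'Neill, Okandan and Park-Kaufmann \cite[Conjecture 7.1]{EHOOP}; see also \cite[Section 2]{MS2}.
They constructed the extremal examples and checked the conjecture by computer for $m\le42$.
The new part is the upper bound, and its proof does not use their computation.

We conclude with the methods.
One factorization of each element of the Ap\'ery set can be chosen so that the chosen vectors form a staircase in $\NN^e$ which tiles $\ZZ^e$.
These staircases are well known.
They appear in the study of Cayley graphs \cite{FFZ}, of Wilf's conjecture \cite{Zhai}, and in Chomicz's comparison of $\rho(\G)$ with the type for $e=3$ \cite{Chomicz}.
Theorem \ref{ThmGrowth} comes from the known fact that at most one corner of such a staircase lies off the coordinate hyperplanes.
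For Theorem \ref{ThmFour} we use congruences between corners to force additional points into the staircase.
Theorem \ref{ThmEquality} develops the approach of \cite{MS} through sumsets and Hilbert functions, adding modular Sidon sets and Gotzmann's persistence theorem.

We do not decide whether exceptional pairs occur in Theorem \ref{ThmEquality}, nor do we find the optimal constants in Theorem \ref{ThmGrowth} for $e\ge4$.
By Corollary \ref{CorThreshold}, a full solution of Problem \ref{Problem} would determine the orders of all cyclic projective planes.

\section{Algebraic and combinatorial tools}

\subsection{Hilbert functions}
Let $\kk$ be a field and $I\subseteq\kk[x_1,\dots,x_n]$ a homogeneous ideal, with $n\ge2$.
Let $\mu(I)$ be its number of minimal generators, and $(h_d)$ the Hilbert function of the quotient.
We use the following theorems of Macaulay and Gotzmann \cite[Sections 4.2 and 4.3]{BH}.

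\begin{thm}\label{ThmMacaulay}
\begin{enumerate}
\item For $d\ge1$, the ideal $I$ has at most $h_d^{\langle d\rangle}-h_{d+1}$ minimal generators of degree $d+1$, with equality if $I$ is a lexsegment ideal.
\item Every sequence in $\NN$ with $h_0=1$, $h_1\le n$ and $h_{d+1}\le h_d^{\langle d\rangle}$ for $d\ge1$ arises from a lexsegment ideal.
\item If $I$ is generated in degree $d$ and $h_{d+1}=h_d^{\langle d\rangle}$, then $h_{k+1}=h_k^{\langle k\rangle}$ for all $k\ge d$.
\end{enumerate}
\end{thm}

By (1), a lexsegment ideal $L$ of finite colength with no nonzero forms of degree less than some $r\ge2$ satisfies
\begin{equation}\label{EqLex}
\mu(L)=\binom{n+r-1}{r}+\sum_{d\ge r}\big(h_d^{\langle d\rangle}-h_d\big).
\end{equation}
The first part of the next result is from \cite{ERV,Valla}, and the second is \cite[Proposition 2.7]{MS}.

\begin{thm}\label{ThmValla}
The maximum of $\mu(I)$ over the homogeneous ideals of colength $m>n$ is $\scC(n,m)$, and it is attained by a lexsegment ideal.
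If $I$ attains it and $m\ge\binom{n+d}{d}$, then $I$ contains no nonzero form of degree $d$.
\end{thm}

\subsection{The staircase of a monoid}
Let $\ep_1,\dots,\ep_e$ be the standard basis of $\ZZ^e$.
For $a\in\ZZ^e$, put $g(a)=\sum_{i=1}^ea_ig_i$, and write $a\equiv a'$ if $g(a)\equiv g(a')\pmod m$.
The degree of $a$ is $|a|=\sum a_i$.
The Ap\'ery set $\Ap(\G)$ consists of the least element of $\G$ in each class modulo $m$.

Let $S=\kk[x_1,\dots,x_e]$ and $\kk[\G]=\kk[z^{g_0},\dots,z^{g_e}]$.
The ring $\overline R=\kk[\G]/(z^m)$ has basis $\{z^\gamma:\gamma\in\Ap(\G)\}$, and the map $x_i\mapsto z^{g_i}$ gives a presentation $\overline R=S/J$.
Since $z^m$ is a regular element, $\beta_i(\G)=\dim_\kk\Tor_i^S(\overline R,\kk)$.
Let $M$ be the lexicographic initial ideal of $J$.
Betti numbers cannot drop on passing to an initial ideal \cite[Section 3.3]{HH}, so
\begin{equation}\label{EqInitial}
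\beta_i(\G)\le\dim_\kk\Tor^S_i(S/M,\kk),\qquad\text{and in particular}\quad\rho(\G)\le\mu(M).
\end{equation}
If every Ap\'ery element has a unique factorization, then $J=M$ and equality holds, cf.\ \cite{Rosales}.

The \emph{staircase} $D\subseteq\NN^e$ of $\G$ is the set of exponents of the monomials outside $M$, which we call \emph{standard}.
It consists of the lexicographically smallest factorization of each Ap\'ery element.
Thus $D$ is closed under decreasing coordinates, it contains all the $\ep_i$, and it has exactly one point in each of the $m$ classes of $\equiv$.
The \emph{corners} are the minimal elements of $\NN^e\setminus D$, and there are $\mu(M)$ of them.
The next lemma is known, cf.\ \cite{FFZ}.

\begin{lemma}\label{LemmaCorners}
A corner and the point of $D$ congruent to it have disjoint supports.
Two distinct congruent corners have disjoint supports.
Hence there is at most one corner of full support, and it is congruent to $0$.
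\end{lemma}

\begin{proof}
If $i$ were in both supports, subtracting $\ep_i$ would give two distinct congruent points of $D$.
\end{proof}

\section{The region where the bound is attained}

In this section we prove Theorem \ref{ThmEquality}.
The nonzero differences of a Sidon set are distinct, and $|B+B|-|B|\le\binom{|B|}2$ with equality exactly for Sidon sets.
Therefore
\begin{equation}\label{EqSidon}
\sigma(m)\big(\sigma(m)-1\big)\le m-1,\qquad\binom{\sigma(m)}2\le\nu(m)<\binom{\sigma(m)+1}2 .
\end{equation}
The following construction is modelled on \cite[Theorem 3.2]{MS}, where powers of two play the role of the Sidon set.

\begin{prop}\label{PropSufficient}
If $m-e-1\le\nu(m)$, there is a monoid $\G$ with embedding dimension $e+1$, multiplicity $m$ and $\rho(\G)=\scC(e,m)$, whose Ap\'ery elements have unique factorizations.
\end{prop}

\begin{proof}
Write $m-e-1=\binom{t+1}2+j$ with $0\le j\le t$.
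By \eqref{EqSidon}, $\sigma(m)\ge t+1$.
There exist a Sidon set $A$ of size $t+1$ and, if $j>0$, an element $b\notin A$ such that at least $j+1$ elements of $b+(A\cup\{b\})$ lie outside $A+A$.
Indeed, if $\sigma(m)\ge t+2$ we take $A\cup\{b\}$ to be a Sidon set, and otherwise we take a pair attaining $\nu(m)$.
When $j=0$, we omit $b$ in what follows.

After a translation, we may assume that $A=\{0,a_1,\dots,a_t\}$, that $b\notin A+A$, and that $b+V$ is disjoint from $A+A$ for some $V\subseteq\{a_1,\dots,a_t,b\}$ of size $j$.
The set $Q=\{a_i+a_l:1\le i\le l\le t\}\cup(b+V)$ has $m-e-1$ elements and is disjoint from $A\cup\{b\}$.
For each of the $e$ residues $x\in\{1,\dots,m-1\}\setminus Q$, take the integer
\[
7m+x\ \text{ if }x\in A,\qquad 9m+x\ \text{ if }x=b,\qquad 13m+x\ \text{ otherwise}.
\]
Let $\G$ be generated by $m$ and these $e$ integers, all of which are less than $14m$.

The sums corresponding to $a_i+a_l$, $b+a_i$ and $2b$ lie in $(14m,16m)$, $(16m,18m)$ and $(18m,20m)$, respectively.
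Every other sum of two or more of the $e$ integers exceeds $20m$.
Hence the $e$ integers, and the sums listed in the definition of $Q$, are the least elements of $\G$ in their classes and have unique factorizations.
Together with $0$, they exhaust $\Ap(\G)$.

In particular $m\le\binom{e+2}2$.
Equality would give a Sidon set of size $e+1$, against \eqref{EqSidon}.
So $r=2$ and $s=m-e-1$ in \eqref{EqC}.
There are $\binom{e+1}2-s$ corners of degree $2$.
The triples $a_i+a_l+a_k$, and the triples $b+v+v'$ with $v,v'\in V$, give $\binom{t+2}3+\binom{j+1}2=s^{\langle2\rangle}$ corners of degree $3$.
Thus $\rho(\G)\ge\scC(e,m)$, and \eqref{EqC} gives equality.
\end{proof}

For the converse, we need some information on extremal staircases.

\begin{lemma}\label{LemmaExtremal}
Suppose that $\rho(\G)=\scC(e,m)$.
Let $r,s$ be as in \eqref{EqC}, and let $(h_d)$ be the Hilbert function of $S/M$.
\begin{enumerate}
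\item All monomials of degree less than $r$ are standard, and $\sum_{d\ge r}(h_d^{\langle d\rangle}-h_d)=s^{\langle r\rangle}-s$.
\item For $d\ge1$, exactly $h_d^{\langle d\rangle}$ monomials of degree $d+1$ have all their proper divisors standard.
\item If $\binom{t+r-1}r\le s$, there are $t$ variables in which all monomials of degree $r$ are standard.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the lexsegment ideal with the same Hilbert function as $M$.
The inequalities $\rho(\G)\le\mu(M)\le\mu(L)\le\scC(e,m)$ are all equalities.
Now (1) follows from Theorem \ref{ThmValla} and \eqref{EqLex}.
Moreover, $M$ attains the bound of Theorem \ref{ThmMacaulay}(1) in every degree, which is (2).

For (3), note that $t<e$.
We claim that $h_r\ge\binom{t+r-1}r$.
This is clear if $t\le1$, so let $t\ge2$ and suppose that it fails.
Replace $h_d$ by $\binom{t+d-1}d$ for $d<r$.
The resulting sequence comes from a lexsegment ideal $L'$ in $t$ variables.
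This ideal contains a nonzero form of degree $r$, and its colength is $m'=\binom{t+r-1}{r-1}+s\ge\binom{t+r}r$.
By Theorem \ref{ThmValla}, some lexsegment ideal in $t$ variables has colength $m'$, no nonzero forms of degree $r$, and more generators than $L'$.
By \eqref{EqLex}, the Hilbert function $(h'_d)$ of its quotient satisfies $\sum_{d\ge r}((h'_d)^{\langle d\rangle}-h'_d)>s^{\langle r\rangle}-s$.
Replacing $h'_d$ by $\binom{e+d-1}d$ for $d<r$, we obtain an ideal of $S$ with colength $m$ and more than $\scC(e,m)$ generators.
This contradiction proves the claim.

Let $I$ be generated by the forms of degree $r$ in $M$.
By (2), the claim and Theorem \ref{ThmMacaulay}(3), we have $\dim S/I\ge t$.
Since $I$ is a monomial ideal, there are $t$ variables such that no monomial in them belongs to $I$.
\end{proof}

\begin{prop}\label{PropR2}
If $\rho(\G)=\scC(e,m)$ and $r=2$, then $m-e-1\le\nu(m)$.
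\end{prop}

\begin{proof}
Write $s=m-e-1=\binom{t+1}2+j$ with $0\le j\le t$.
By Lemma \ref{LemmaExtremal}(3), after renumbering, all quadratic monomials in $x_1,\dots,x_t$ are standard.
The residues of $0,g_1,\dots,g_t$ then form a Sidon set $A$.
By \eqref{EqSidon} we are done if $\sigma(m)\ge t+2$ or $j=0$.
So assume that $\sigma(m)=t+1$ and $j\ge1$.
It suffices to find $b\notin A$ such that $b+(A\cup\{b\})$ has at least $j+1$ elements outside $A+A$.

Suppose that $j=1$.
The sum of $|(b+A)\setminus(A+A)|$ over all $b\notin A$ is $(t+1)\big(m-\binom{t+2}2\big)$.
This exceeds the number $m-t-1$ of terms if $2m>(t+1)(t+3)$.
The last inequality follows from $m\ge t^2+t+1$ if $t\ge3$, and from $m\ge s+4$ if $t\le2$.
Hence some term is at least $2$.

Suppose that $j\ge2$.
Let $Y$ be the set of standard quadratic monomials not in $\kk[x_1,\dots,x_t]$, and put $j'=|Y|$.
Then $\sum_{d\ge3}h_d=j-j'$, and Lemma \ref{LemmaExtremal}(1) reads
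\begin{equation}\label{EqJJ}
\binom j2-\binom{j'}2=\sum_{d\ge3}\big(h_d^{\langle d\rangle}-h_d\big).
\end{equation}
For $d\ge3$, a monomial counted in Lemma \ref{LemmaExtremal}(2) is either a pure power or the least common multiple of two standard monomials of degree $d$ that are not both pure powers.
If $p$ pure powers of degree $d$ are standard, we get $h_d^{\langle d\rangle}\le\binom{h_d}2-\binom p2+p\le\binom{h_d}2+1$.
Thus $h_d^{\langle d\rangle}-h_d\le\binom{h_d-1}2$ whenever $h_d\ge1$.
If $j'<j$, the right side of \eqref{EqJJ} is therefore at most $\binom{j-j'-1}2$.
This is less than the left side $\binom{j-j'}2+j'(j-j')$, because $j\ge2$.
Hence $j'=j$.

By Lemma \ref{LemmaExtremal}(2), exactly $\binom{j+1}2$ cubic monomials outside $\kk[x_1,\dots,x_t]$ have all their proper divisors standard.
Write each of them as $x_lx_ux_v$ with $l\ge u\ge v$, and send it to the multiset $\{x_lx_u,x_lx_v\}$ of elements of $Y$.
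This map is injective, so it reaches all $\binom{j+1}2$ multisets of size two.
It follows that all elements of $Y$ are divisible by one variable $x_l$ with $l>t$.
Let $b$ be the residue of $g_l$.
The standard monomials in $Y\cup\{x_l\}$ give the required $j+1$ residues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEquality}]
By Propositions \ref{PropSufficient} and \ref{PropR2}, it remains to consider the pairs with $r\ge3$ and $\scR(e,m)=\scC(e,m)$.
For these, Lemma \ref{LemmaExtremal}(1) gives $\sigma(m)\ge e+1$, so $m>e^2+e$.

Suppose that there are infinitely many such pairs.
The proof of \cite[Theorem 4.4]{MS} shows that \eqref{EqC} is strict when $m\ge\binom{e+k}k$ with $k=\lceil3+3\sqrt e\rceil$.
So we may take a sequence of such pairs with $e\to\infty$ and $r=O(\sqrt e)$.
By \cite[Lemma 4.1]{MS}, if the points of $\NN^n$ of degree at most $k$ are pairwise incongruent, then
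\begin{equation}\label{EqPacking}
m\ge n\binom{n+k-2}{k-1}\ge k\Big(\frac n{n+k}\Big)^2\binom{n+k}k .
\end{equation}
Put $P=\binom{e+r-1}{r-1}$, so that $m=P+s$.
Taking $(n,k)=(e,r-1)$ gives $m\ge(2-o(1))P$.

Choose $t$ with $\binom{t+r-1}r\le s<\binom{t+r}r$.
If $t\le10r$, then $s<11\binom{t+r-1}{r-1}\le11\frac{t+1}{e+1}P=o(P)$, which is impossible for large $e$.
So $t>10r$.
By Lemma \ref{LemmaExtremal}(3) we can take $(n,k)=(t,r)$ in \eqref{EqPacking}, and we get $m\ge3(\frac{10}{11})^2s\ge\frac{12}5s$.
Then $m=P+s\le(\frac12+\frac5{12}+o(1))m$, a contradiction.
\end{proof}

\begin{cor}\label{CorThreshold}
\begin{enumerate}
\item Fix $\delta>0$ and let $m\gg0$. Then \eqref{EqC} is an equality if $e\ge(\frac34+\delta)m$, and it is strict if $e\le(\frac12-\delta)m$.
\item Let $n\ge2$, $m=n^2+n+1$ and $e=(m-1)/2$. Then \eqref{EqC} is an equality if and only if there is a cyclic projective plane of order $n$. In particular, equality holds when $n$ is a prime power.
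\end{enumerate}
\end{cor}

\begin{proof}
A cyclic projective plane of order $n$ amounts to a Sidon set of size $n+1$ modulo $n^2+n+1$, and one exists for every prime power $n$ \cite{Singer}.
So (2) follows from Theorem \ref{ThmEquality} and \eqref{EqSidon}.
The representatives of such a set in $[0,n^2+n]$ form a Sidon set modulo every $m>2(n^2+n)$.
By the prime number theorem and \eqref{EqSidon}, we get $(\frac14-o(1))m\le\nu(m)\le(\frac12+o(1))m$, which gives (1).
\end{proof}

\section{Growth in fixed embedding dimension}

The two propositions in this section prove Theorem \ref{ThmGrowth}.
All implied constants depend only on $e$.

\begin{prop}
We have $\beta_i(\G)=O(m^{(e-2)/(e-1)})$ for all $i$.
\end{prop}

\begin{proof}
For $F\subseteq\{1,\dots,e\}$, put $\ep_F=\sum_{l\in F}\ep_l$.
In multidegree $a\in\NN^e$, the Koszul complex of $S/M$ has a basis indexed by the sets $F$ with $a-\ep_F\in D$, so its dimension is at most $2^e$.
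By \eqref{EqInitial}, it suffices to count the $a\ne0$ for which this complex is not exact.
Fix such an $a$, and put $y_l=\max(a_l,1)$.
The box below any point $a-\ep_F\in D$ lies in $D$, so $y_1\cdots y_e\le m$.

For each $l$, the complex is the mapping cone of multiplication by $x_l$ on the Koszul complex of the other variables.
This map is not an isomorphism from degree $a-\ep_l$ to degree $a$.
Hence
\begin{equation}\label{EqBoundary}
a_l=0,\quad\text{or there is }F\not\ni l\text{ with }a-\ep_F\notin D\text{ and }a-\ep_F-\ep_l\in D.
\end{equation}
In particular, any $e-1$ coordinates of $a$ leave $O(1)$ choices for the remaining one.

Let $a_k$ be a largest coordinate of $a$, and let $v=a-\ep_F$ be given by \eqref{EqBoundary} for $l=k$.
There is a corner $w\le v$, and necessarily $w_k=a_k$.
If $w$ has full support, then $a_k$ is determined by Lemma \ref{LemmaCorners}, and we choose any $j\ne k$.
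Otherwise we choose $j$ with $w_j=0$.
In this case $v'=v-v_j\ep_j$ satisfies $v'\notin D$ and $v'-\ep_k\in D$, so $a_k$ is determined by the $v_l$ with $l\ne j,k$.
In both cases, the indices $j,k$ and the numbers $y_l$ with $l\ne j,k$ leave $O(1)$ choices for $a_k$, and then for $a_j$.

Let $N_d(x)$ count the $d$-tuples of positive integers whose product, multiplied by their maximum, is at most $x$.
Since $y_k$ is largest, we have shown that there are $O(N_{e-2}(m))$ multidegrees.
Clearly $N_1(x)\le x^{1/2}$.
Summing over the smallest entry $y$ and using induction on $d$, we find
\[
N_d(x)\le d\sum_{y\le x^{1/(d+1)}}N_{d-1}(x/y)=O\Big(\sum_{y\le x^{1/(d+1)}}(x/y)^{(d-1)/d}\Big)=O\big(x^{d/(d+1)}\big).\qedhere
\]
\end{proof}

\begin{prop}
For every $m\gg0$ there is a monoid $\G$ with embedding dimension $e+1$ and multiplicity $m$ such that $\beta_i(\G)=\Omega(m^{(e-2)/(e-1)})$ for $1\le i\le e$.
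\end{prop}

\begin{proof}
For $n\ge2$, put $H=n(n+1)^{e-3}$ and $W=H+n$.
Choose the largest $n$ with $3nW\le m$, so that $n=\Theta(m^{1/(e-1)})$, and let $c=\lceil m/n\rceil\ge3W$.
Put $d_1=0$ and $d_i=(n+1)^{i-2}$ for $2\le i\le e-1$.
Let $\G$ be generated by
\[
g_0=m,\qquad g_i=Wm+c+d_i\quad(1\le i\le e-1),\qquad g_e=m+1 .
\]
For $u\in\NN^{e-1}$, write $d(u)=\sum u_id_i$ and $g(u)=\sum u_ig_i$.
If $|u|\le n$, then $d(u)\le H$, and $u$ is determined by $|u|$ and $d(u)$.

We claim that $g(u)$ has no factorization other than $u$ when $|u|<n$.
Suppose that $g(u)=g(v)+k(m+1)+lm$ with $v\in\NN^{e-1}$ and $k,l\in\NN$.
Since $H<m$, we have $f:=|u|-|v|\ge0$, and $f=0$ forces $k=l=0$ and $v=u$.
If $f\ge1$, put $k_0=fc+d(u)-d(v)$.
Then $2fW\le k_0\le(n-1)c+H<m$ and $k\equiv k_0\pmod m$, so $k\ge2fW$.
This gives $k(m+1)>fWm+k_0=g(u)-g(v)$, a contradiction.
The claim follows.
In particular, these $g(u)$ lie in $\Ap(\G)$, and $\G$ has embedding dimension $e+1$.

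If $|u|=n$, put $k=nc-m+d(u)$, so that $0\le k<W$.
Then $g(u)=k(m+1)+(nW+1-k)m$ is not in $\Ap(\G)$.

Hence the subalgebra of $\overline R$ generated by $x_1,\dots,x_{e-1}$ is $B=\kk[x_1,\dots,x_{e-1}]/(x_1,\dots,x_{e-1})^n$, and it maps isomorphically onto $\overline R/(x_e)$.
The Koszul complex of $B$ is therefore a direct summand of that of $\overline R$.
The Betti numbers of a power of the maximal ideal give
\[
\beta_i(\G)\ge\binom{n+e-2}{e-1-i}\binom{n+i-2}{i-1}=\Omega(n^{e-2})\qquad(1\le i\le e-1).
\]
Finally, for each $u$ with $|u|=n-1$, take the largest $k$ with $g(u)+kg_e\in\Ap(\G)$.
The corresponding monomial lies in the socle of $\overline R$.
These monomials are distinct, since the $g(u)$ are distinct modulo $m+1$.
So $\beta_e(\G)\ge\binom{n+e-3}{e-2}=\Omega(n^{e-2})$.
\end{proof}

\section{Embedding dimension four}

In this section we prove Theorem \ref{ThmFour}.
Let $e=3$, and let $N+2$ be the number of corners of $D$.
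By \eqref{EqInitial}, the upper bound follows once we show that $m\ge N^2/4$.

Throughout, $\{i,j,k\}=\{1,2,3\}$.
There is one corner on each axis.
We order the corners with support $\{i,j\}$ so that the $i$-th coordinate increases; then the $j$-th decreases.
By Lemma \ref{LemmaCorners}, each of them is congruent to a point $c\ep_k\in D$.
We call $c$ its \emph{label}; by the same lemma, these labels are distinct.
Suppose that two consecutive corners differ by $\Delta_i\ep_i-\Delta_j\ep_j$, and that their labels differ by $\delta>0$.
According as the label decreases or increases, we have
\begin{equation}\label{EqStep}
\Delta_i\ep_i+\delta\ep_k\equiv\Delta_j\ep_j\qquad\text{or}\qquad\Delta_j\ep_j+\delta\ep_k\equiv\Delta_i\ep_i .
\end{equation}
The point $\delta\ep_k$ and the right side lie in $D$, so the left side does not.

\subsection{Staircases without a corner of full support}

\begin{prop}\label{PropNoFull}
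If no corner has full support, then $m\ge N^2/4$.
\end{prop}

\begin{proof}
Let $p,q,\ell$ be the numbers of corners with support $\{1,2\}$, $\{2,3\}$, $\{1,3\}$.
Permuting coordinates, assume that $p\ge q\ge\ell$, and put $d=p-q$.
We have $N=p+q+\ell+1$.
All corners in the plane of $\ep_1,\ep_2$ have degree greater than $p$, and similarly for the other planes.
So $D$ contains the points of degree at most $p,q,\ell$ in the three respective planes.
Their number is $m_0=1+2p+q+\binom p2+\binom q2+\binom\ell2$, and expanding gives
\begin{equation}\label{EqDeficit}
\frac{N^2}4-m_0=(\ell-1)q+\frac{1-(d+2-\ell)^2}4 .
\end{equation}
This is not positive if $\ell\le1$, so assume that $\ell\ge2$.

A point lies in $D$ as soon as its projections to the three coordinate planes do.
Hence $D$ contains the points $(x,y,z)$ with $x,y,z\ge1$, $x+z\le\ell$ and $x+y+z\le q+1$.
Their number is
\[
\sum_{h=2}^{\ell}(h-1)(q+1-h)=(\ell-1)q+\binom{\ell-1}2(q-\ell)+\frac{\ell(\ell-1)(\ell-5)}6 ,
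\]
which is $q-1$ if $\ell=2$, and at least $(\ell-1)q-2$ in general.
If $\ell\ge3$ and $d\ge1$, then $D$ also contains $(2,q-1,1)$.
The last term of \eqref{EqDeficit} is $\frac14$ if $d=\ell-2$, and is not positive otherwise.
So it suffices to find two points of $D$ not yet counted, and one is enough if $\ell=2$ and $d\ge1$.

Suppose that a corner with support $\{1,2\}$ has a coordinate greater than $p$.
Then we can take $(p+1,0,0)$ and $(p,1,0)$, or $(0,p+1,0)$ and $(1,p,0)$.
Suppose next that a corner with support $\{2,3\}$ has a coordinate greater than $q$.
If it is the third coordinate, take $(0,0,q+1)$ and $(0,1,q)$.
If it is the second, take $(0,q,1)$, together with $(0,q+1,0)$ when $d=0$ and $(1,q,1)$ when $d\ge1$.

In the remaining case, consecutive corners with support $\{1,2\}$ differ by $\ep_1-\ep_2$, and those with support $\{2,3\}$ differ by $\ep_2-\ep_3$.
If $p=q=2$, all points of degree at most $2$ lie in $D$, so $m\ge13>N^2/4$ by \eqref{EqSidon}.
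If $p>q=2$, then $(1,0,1),(0,1,1)\in D$, so consecutive corners with support $\{1,2\}$ have labels differing by at least $2$.
Three consecutive labels cannot then fill $\{0,1,2\}$, so $(0,0,3)\in D$, which is enough.

Finally, let $q\ge3$.
In the two planes, the alternatives in \eqref{EqStep} are
\[
(1,0,\delta)\equiv\ep_2\ \text{ or }\ (0,1,\delta)\equiv\ep_1,\qquad\qquad(\delta',0,1)\equiv\ep_2\ \text{ or }\ (\delta',1,0)\equiv\ep_3 .
\]
If the first alternative occurred in both planes, then $(\delta-1)\ep_3\equiv(\delta'-1)\ep_1$, forcing $\delta=\delta'=1$.
This contradicts $(1,0,1)\in D$.
So in one of the planes only the second alternative occurs, and the labels there are monotone.
That alternative requires $\delta\ge q$, respectively $\delta'\ge p$.
Hence $2q\ep_3\in D$ or $2p\ep_1\in D$, which gives at least three new points.
\end{proof}

\subsection{Staircases with a corner of full support}
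Let $w\equiv0$ be the corner of full support, and put $A_i=w_i-1$.
Permuting coordinates, assume that $A_1\ge A_2\ge A_3$.
The \emph{box} is the set $\{v\in\NN^3:v\le w,\ v\ne w\}\subseteq D$.

A corner $v$ with support $\{i,j\}$ has $v_i>w_i$ or $v_j>w_j$.
Let $n_{ij}$ be the number of those with $v_i<w_i$; thus $n_{ij}\le A_i$.
Call $v$ \emph{high} if $v_i\ge w_i$ and $v_j\ge w_j$, and let $T_k$ be the number of high corners with support $\{i,j\}$.
Put
\[
t_k=\max(T_k-1,0),\qquad u_k=\frac{n_{ki}+n_{kj}}2\le A_k,\qquad U=u_1+u_2+u_3 .
\]
Then $N=2U+T_1+T_2+T_3+2$.

Let $X_{ki}$ be the maximum of $v_i-w_i$ over the high corners with support $\{k,i\}$, or $0$ if there are none; thus $X_{ki}\ge t_j$.
Order the corners counted by $n_{ki}$ by their $k$-th coordinate.
The $f$-th one has $v_k\ge f$ and $v_i\ge w_i+X_{ki}+n_{ki}+1-f$.
It follows that
\begin{gather}
(w_i+n_{ki}+X_{ki})\ep_i\in D,\label{EqAxis}\\
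(w_i+h)\ep_i+z\ep_k\in D\quad\text{if }h\ge0,\ 1\le z\le A_k\text{ and }h+z\le n_{ki}+t_j.\label{EqTriangle}
\end{gather}
The next lemma says that high corners are few and far apart.

\begin{lemma}\label{LemmaHigh}
We have $t_k\le A_k$.
Put $\lambda_k=\max(1,\,2u_k+t_i+t_j-A_k)$.
If two consecutive high corners differ by $\Delta_i\ep_i-\Delta_j\ep_j$, then, possibly after exchanging $i$ and $j$,
\[
\Delta_i-1\ge A_i+1\qquad\text{and}\qquad(\Delta_i-1)+(\Delta_j-1)\ge A_i+\lambda_k .
\]
\end{lemma}

\begin{proof}
Let $v$ be a high corner with support $\{i,j\}$ and label $c$.
Since $w\equiv0$, we have $(c+w_k)\ep_k\equiv(v_i-w_i)\ep_i+(v_j-w_j)\ep_j\in D$.
Thus $c\ep_k\in D$ but $(c+w_k)\ep_k\notin D$.
So the labels of these high corners lie among $w_k$ consecutive integers.
This gives $t_k\le A_k$, and also $1\le\delta\le A_k$ in \eqref{EqStep}.

By symmetry, assume that $\Delta_i\ep_i+\delta\ep_k\equiv\Delta_j\ep_j$.
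The left side is not in the box, so $\Delta_i>w_i$.
By \eqref{EqTriangle}, we get $\Delta_i-w_i+\delta\ge n_{ki}+t_j+1$.
Using $w\equiv0$ again, we find
\[
(w_j+\Delta_j)\ep_j+(w_k-\delta)\ep_k\equiv(\Delta_i-w_i)\ep_i\in D .
\]
The left side is not in $D$, so \eqref{EqTriangle} gives $\Delta_j+w_k-\delta\ge n_{kj}+t_i+1$.
The sum of the two inequalities, together with $\Delta_i>w_i$, proves the lemma.
\end{proof}

We count the following pairwise disjoint subsets of $D$.
\begin{enumerate}
\item[(a)] The box, which has $\prod_i(A_i+2)-1$ points.
\item[(b)] For each ordered pair $(i,j)$, the $\binom{n_{ij}}2$ points $v_i\ep_i+v'_j\ep_j$, where $v,v'$ are counted by $n_{ij}$ and $v_i<v'_i$.
\item[(c)] The points of $D$ on the axes and outside the box. Let $Z$ be their number.
\item[(d)] For each $k$, the points $v\in D$ outside the box with support $\{i,j\}$, $v_i\le w_i+X_{ji}$ and $v_j\le w_j+X_{ij}$. Let $Q_k$ be their number.
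\item[(e)] For each $k$, the points $v\in D$ outside the box with $v_i\ge w_i$, $v_j\ge w_j$ and $1\le v_k\le A_k$. Let $F_k$ be their number.
\end{enumerate}
The box has at least $2\sum_{i<j}u_iu_j+4\sum A_i+7$ points, and (b) gives at least $\sum(u_i^2-u_i)$ points.
Hence
\begin{equation}\label{EqCount}
m\ge U^2+3U+7+Z+\sum_kG_k,\qquad\text{where }G_k:=Q_k+F_k+4(A_k-u_k)\ge0 .
\end{equation}

\begin{lemma}\label{LemmaGain}
Put $\theta_k=0$ if $t_k=0$, and otherwise
\[
\theta_k=t_k(A_i+A_j)+(A_k-t_k)+t_i+t_j+\tfrac12t_k^2-3 .
\]
If $T_k\ge1$, then $G_k\ge\min(A_i,A_j)+t_k(U+\frac52)+\theta_k$.
\end{lemma}

\begin{proof}
Write $t=t_k$.
Let $(a_0,b_0),\dots,(a_t,b_t)$ be the $(i,j)$-coordinates of the high corners, with $a_0<\dots<a_t$.
Put $\xi_f=a_f-a_{f-1}-1$ and $\eta_f=b_{f-1}-b_f-1$.
The points of $D$ in the rectangle $[1,a_t]\times[1,b_0]$ are those lying above no high corner.
Counting them by columns gives
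\begin{align*}
Q_k+w_iw_j={}&a_0b_t-1+(a_0-1)\sum_f(\eta_f+1)+(b_t-1)\sum_f(\xi_f+1)\\
&+\sum_{f\le f'}(\xi_f+1)(\eta_{f'}+1).
\end{align*}
If $t=0$, then $(a_0,b_0)\ne(w_i,w_j)$, and
\begin{equation}\label{EqOneHigh}
Q_k\ge A_j\ \text{ if }a_0>w_i,\qquad Q_k\ge A_i\ \text{ if }b_0>w_j .
\end{equation}
This proves the lemma for $t=0$.

Let $t\ge1$.
The same count gives
\[
Q_k\ge t(A_i+A_j)+\binom{t+1}2-1+\sum_{f=1}^t\big[\xi_f(A_j+t+1-f)+\eta_f(A_i+f)\big].
\]
By Lemma \ref{LemmaHigh}, the $f$-th bracket is at least $A_iA_j+A_i+A_j+\lambda_k\min(f,t+1-f)$.
Put $\phi=\sum_{f=1}^t\min(f,t+1-f)=\binom{\lfloor t/2\rfloor+1}2+\binom{\lceil t/2\rceil+1}2$.
Since $A_iA_j\ge\min(A_i,A_j)$, we obtain
\begin{equation}\label{EqQ}
Q_k\ge\min(A_i,A_j)+2t(A_i+A_j)+\binom{t+1}2-1+\lambda_k\phi .
\end{equation}
We claim that
\begin{equation}\label{EqF}
\lambda_k\phi+F_k+4(A_k-u_k)\ge tu_k+t+A_k-2+t_i+t_j .
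\end{equation}
Consider the points $(w_i+h)\ep_i+w_j\ep_j+z\ep_k$ with $1\le h<a_t-w_i$ and $1\le z\le n_{ki}-h$.
They do not lie above $w$, and their three projections lie in $D$, by $w_i+h<a_t$ and \eqref{EqTriangle}.
So they are counted by $F_k$.
The same holds with $i,j$ exchanged and $b_0-w_j$ in place of $a_t-w_i$.

If $t=1$, then $h=1$ is allowed on at least one side, by Lemma \ref{LemmaHigh}.
Thus $F_k\ge\min(n_{ki},n_{kj})-1\ge2u_k-A_k-1$.
The left side of \eqref{EqF} is then at least $2A_k-1+t_i+t_j$, which suffices because $A_k\ge u_k$.

If $t\ge2$, all $h\le t-1$ are allowed on both sides.
So $F_k\ge2h'u_k-h'(h'+1)$ for $1\le h'\le t-1$.
Averaging over $h'=\lfloor t/2\rfloor$ and $h'=\lceil t/2\rceil$ gives $F_k\ge tu_k-\phi$.
Also $\lambda_k\phi\ge\phi+2(\lambda_k-1)$, since $\phi\ge2$.
The left side of \eqref{EqF} is then at least $tu_k+2A_k-2+2(t_i+t_j)$, which suffices because $A_k\ge t$.

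The lemma follows from \eqref{EqQ}, \eqref{EqF} and $A_i+A_j+u_k\ge U$.
\end{proof}

\begin{prop}\label{PropFull}
If there is a corner of full support, then $m\ge N^2/4$.
\end{prop}

\begin{proof}
Put $\tau=t_1+t_2+t_3$ and $E=\theta_1+\theta_2+\theta_3-\tau^2/4$.
If $\tau=0$, then $E=0$.
If only $t_k$ is positive, then
\[
E=t_k(A_i+A_j)+(A_k-t_k)+\tfrac14t_k^2-3\ge-\tfrac{11}4 ,
\]
and $E\ge-\frac74$ unless $(A_1,A_2,A_3)=(t_1,0,0)$.
If exactly $\kappa\ge2$ of the $t_k$ are positive, the inequalities $A_k\ge t_k$ give
\[
E\ge\tfrac32\sum_{i<j}t_it_j+(\kappa-1)\tau+\tfrac14\sum_kt_k^2-3\kappa\ge-2 .
\]

Suppose that some $T_k$ is zero, so that $N/2\le U+2+\tau/2$.
By \eqref{EqAxis}, the $i$-th axis contributes at least $(n_{ji}+n_{ki})/2$ to $Z$, so $Z\ge U$.
Then \eqref{EqCount} and Lemma \ref{LemmaGain} give $m-N^2/4\ge3+E>0$.

Suppose that all $T_k$ are positive, so that $N/2=U+\frac52+\tau/2$.
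Now \eqref{EqCount} and Lemma \ref{LemmaGain} give
\begin{equation}\label{EqFinal}
m-N^2/4\ge\tfrac34+E+(Z+A_2+2A_3-2U).
\end{equation}
By \eqref{EqAxis}, $Z\ge(n_{21}+X_{21})+(n_{12}+X_{12})+(n_{13}+X_{13})$.
Moreover, $A_2+2A_3\ge n_{23}+n_{31}+n_{32}$.
So the term in parentheses in \eqref{EqFinal} is at least
\[
X_{12}+X_{21}+X_{13}\ge\max(1,2t_3)+t_2 .
\]
This is at least $1$, and at least $2$ if two or more of the $t_k$ are positive.
By the bounds on $E$, we are done unless $(A_1,A_2,A_3)=(t_1,0,0)$ with $t_1\ge1$.

In that case $U\le t_1$.
Consecutive high corners with support $\{2,3\}$ have $\Delta_2+\Delta_3\ge3$ by Lemma \ref{LemmaHigh}.
So the second and third axes contribute at least $3t_1\ge2U+1$ to $Z$.
The high corner $v$ with support $\{1,2\}$ gives one more point.
Indeed, if $v_1>w_1$, the first axis contributes to $Z$.
Otherwise $G_3\ge Q_3\ge A_1\ge1$ by \eqref{EqOneHigh}, whereas \eqref{EqFinal} used only $G_3\ge0$.
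Therefore $m-N^2/4\ge\frac34-\frac{11}4+2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFour}]
Propositions \ref{PropNoFull} and \ref{PropFull} give the upper bound.
The lower bound is due to \cite{EHOOP}; we include a short construction for completeness.
Let $n=\lfloor\sqrt m\rfloor$.
Put $b=n$ if $m\le n^2+n$, and $b=n+1$ otherwise, so that $n+b=\lfloor2\sqrt m\rfloor$.
Put $W=m-n(b-1)\ge b$, and let $\G$ be generated by $m$, $g_1=nm+1$, $g_2=Wm-b$ and $g_3=g_2+1$.
For $0\le h<n$ and $1\le f\le b$ we have
\begin{align*}
g_1+g_2&=g_3+nm, & (n-h)g_2+hg_3&=(W-n+h)g_1+\big(n(n-h)-1\big)m,\\
Wg_1&=ng_3+m, & (b-f)g_1+fg_3&=(f-1)g_2+\big((b-f)n+W\big)m .
\end{align*}
So $J$ contains the $n+b+2$ monomials $x_1x_2$, $x_1^W$, $x_2^{n-h}x_3^h$ and $x_1^{b-f}x_3^f$.
They have degree at least $2$, and none of them divides another.
They generate an ideal of colength $\binom n2+\binom b2+W=m$, which must be $J$.
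Hence $\G$ has embedding dimension four and $\rho(\G)=n+b+2$.
\end{proof}

\section{Consequences for the type}\label{SecType}

Let $\scT(e,m)$ be the largest type of a numerical monoid with embedding dimension $e+1$ and multiplicity $m$.
The analogue of \eqref{EqC} is the bound $\scT(e,m)\le\scD(e,m)$ of Elias, Geramita and Valla; see \cite[Section 1]{MS} for its formula.
We need two facts about it.
First, $\scD(e,m)\ge\binom{e+r-2}{r-1}$ by definition.
Second, if $I\subseteq S$ is homogeneous of colength $m$ and $\mu(I)=\scC(e,m)$, then $S/I$ has type $\scD(e,m)$ \cite[Propositions 2.3 and 2.9]{MS}.

\begin{cor}
\begin{enumerate}
\item If $m-e-1\le\nu(m)$, then $\scT(e,m)=\scD(e,m)$.
\item For fixed $e\ge3$, we have $\scT(e,m)/\scD(e,m)\to0$ as $m\to\infty$. In particular $\scT(e,m)<\scD(e,m)$ for $m\gg0$, as predicted by \cite[Conjecture 5.3]{MS}.
\end{enumerate}
\end{cor}

\begin{proof}
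For the monoids of Proposition \ref{PropSufficient}, $J$ is a monomial ideal with $\scC(e,m)$ generators, so (1) follows from the second fact.
The first fact gives $\scD(e,m)=\Omega(m^{(e-1)/e})$, while $\scT(e,m)=O(m^{(e-2)/(e-1)})$ by Theorem \ref{ThmGrowth}.
This proves (2).
\end{proof}

\end{document}
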